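\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sel}{\mathsf{SS}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\SW}{\mathsf{SW}}

\title{Price Discrimination with a Bayesian Seller:\\ A Short Proof by Counting Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit third-degree price discrimination by a seller whose production cost is random and private. \citet{DLTZ} describe the achievable pairs of seller surplus and buyer surplus by a polynomial-sized polytope of discounted flows, and deduce a polynomial-time algorithm for optimal segmentation. We give a short proof of both results. One count of the seller's ties shows that every market is a sum of extremal markets. One perturbation shows that every flow is a sum of flows on single paths, and on a single path the flow constraints are the seller's incentive constraints. The only outside tools are Carath\'eodory's theorem and linear programming. We also correct two boundary conditions in the printed statement, and show by example that both corrections are needed.

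\medskip
\noindent\textsc{JEL Classification:} D42, D82, D83.

\noindent\textsc{Keywords:} Market segmentation, private cost, extreme rays, generalized flows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A monopolist who can tell groups of buyers apart can charge each group its own price. How the surplus is shared then depends on how the market is divided. Suppose that production is free, a quarter of the buyers have value $1$, and the rest have value $2$. The best uniform price is $2$, which leaves the buyers nothing. Now form a segment from the low-value buyers and equally many high-value buyers. Price $1$ is optimal in this segment. If the seller charges it, the buyers gain $1/4$ and the seller loses nothing. \citet{BBM} (henceforth BBM) show that for a known cost, the (seller surplus, buyer surplus) pairs achievable by segmentation form a triangle.

\paragraph{The model: a seller with a private cost.}
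\citet{DLTZ} (henceforth DLTZ) let the cost take one of $m$ values, called the seller's \emph{types}, while buyers have one of $n$ values. The segmentation cannot depend on the type, but the prices can. The achievable region need no longer be a triangle, and the obvious linear program has a segment for each of exponentially many price vectors. The main theorem of DLTZ is that the region is nevertheless a projection of a flow polytope of polynomial size. The theorem and the network are theirs. Our contribution is a simpler proof.

\subsection{Results and Techniques}

\paragraph{Extremal markets, by counting.}
Take the market with masses $(1/2,1/4,1/4)$ on the values $(1,2,3)$. A seller with cost $0$ is tied between prices $1$ and $2$, and a seller with cost $1$ is tied between prices $2$ and $3$. The sets of optimal prices cover the support, each starting where the previous one ends. Such a market is called \emph{extremal}.

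Extremal markets arise for the following reason. The markets in which prescribed prices are optimal form a cone. An extreme ray of this cone with $s$ support points needs $s-1$ independent ties. Since optimal prices rise with the cost, the support has room for at most $s-1$ ties, and only extremal markets have that many.

\begin{theorem}[Informal version of Theorem~\ref{thm:extremal}]
Every market splits into at most $n$ extremal markets, in each of which all of its optimal prices stay optimal.
\end{theorem}

DLTZ obtain at most $2n$ markets by a greedy procedure with two stopping rules. They compute the optimal prices of extremal markets by two inductions, prove by a case analysis and a further induction that the optimal price sets grow during the procedure, and then bound the number of rounds. The single chain of inequalities~\eqref{eq:count} replaces all of these steps.

\paragraph{Flow constraints are incentive constraints.}
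DLTZ pass from markets to flows through two intermediate representations, fragment decompositions and reduced fragment decompositions, and track the surplus through both. They return by an augmenting-path algorithm, whose invariants must also be verified. We use one linear map in both directions: cut a market at the prices along a path of the network. Under this map, flow conservation says that a type is indifferent between its own price and the next type's price. Proper domination says that no price in between is better. It remains to observe that an extreme flow uses only one path.

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}]
The achievable outcomes are exactly those of feasible discounted flows. Any linear combination of the two surpluses can be maximized over segmentations in polynomial time.
\end{theorem}

The proof gives slightly more than DLTZ claim: every feasible flow is itself the flow of a segmentation into extremal markets. Our formulation differs from their printed one in two places, both at the last node of a path. Without either change the theorem is false (Remark~\ref{rem:boundary}).

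\subsection{Further Related Work}

For a single cost, BBM obtain extremal markets both by counting tight constraints (their Lemma~1) and by a greedy construction. DLTZ extend the second method, and we extend the first. \citet[Lemma~4]{Kuw} records, for a single cost, that all optimal prices can be retained at once. Also close is the work of \citet{BHW}, who show that a family of extremal distributions generates all welfare outcomes for a seller offering menus. A Bayesian seller can be read as selling one quality increment per type, so we claim no priority for the extremal decomposition itself. \citet{HS} study other multiproduct questions, and \citet{ABMT} treat an unknown cost in the worst case.

Our tools are classical. The comparison of types is the single-crossing argument of monotone comparative statics \citep{MS}, and path decompositions of flows go back to \citet{FF}. The formula~\eqref{eq:readoff}, which reads a market off a path, is the one in Algorithm~2 of DLTZ. We do not assume any of their results.

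\section{Preliminary}
\label{sec:prelim}

The values are $\V=\{v_1<\dots<v_n\}$. Type $j\in[m]$ has cost $c_j$ and probability $g_j$, where $0\le c_1<\dots<c_m$. Put $c_{m+1}=\infty$. Buyers with value at most $c_1$ create no surplus and affect no profitable price. We set them aside in a segment of their own, and so assume $v_1>c_1$. Algorithmic claims refer to rational input.

A \emph{market} is a nonzero vector $f\in\R_+^{\V}$. We do not normalize, so the weight of a segment is its total mass. For the market under discussion, $S$ denotes its support, and
\[
F(p)=\sum_{v\ge p}f(v),\qquad \pi_j(p)=(p-c_j)F(p),\qquad B(p)=\sum_{v\ge p}(v-p)f(v)
\]
are the demand, the profit of type $j$, and the buyer surplus at price $p\in\V$. The price $\infty$ means no sale, and all three are then zero. At a fixed price, all three are linear in $f$.

\paragraph{Optimal price sets.}
Let $Q_j=Q_j(f)$ be the set of maximizers of $\pi_j$ on $\V\cup\{\infty\}$. Call type $j$ \emph{active} if $c_j<\max S$.
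\begin{itemize}
\item An active type earns a positive profit and has $Q_j\subseteq S\cap(c_j,\infty)$, since a profitable price outside $S$ can be raised without losing a sale.
\item An inactive type earns zero, so each $p\in Q_j$ has $p>\max S$ or $p=c_j$. At such a price, $\pi_j(p)$ and $B(p)$ vanish for every vector supported in $S$.
\end{itemize}
The active types are $1,\dots,k$ for some $k\ge1$. We write $q(f)=(q_1,\dots,q_k)$ for their lowest optimal prices, and always put $q_{k+1}=\infty$.

\begin{lemma}[Single Crossing]
\label{lem:sc}
For types $j<j'$ and prices $p\le p'$ in $\V$,
\[
\pi_{j'}(p')-\pi_{j'}(p)\ \ge\ \pi_j(p')-\pi_j(p).
\]
If $j'$ is active, then $\max Q_j\le\min Q_{j'}$.
\end{lemma}

\paragraph{Segmentations and surplus.}
A \emph{segmentation} writes the aggregate market $f^*$ as a finite sum $\sum_i f_i$ of markets. In each segment each type charges an optimal price, and ties may be broken at random. For a market $f$, let
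\begin{gather*}
\Sel(f)=\sum_j g_j\max_p\pi_j(p),\\
\BS_{\min}(f)=\sum_j g_jB(\max Q_j),\qquad \BS_{\max}(f)=\sum_j g_jB(\min Q_j).
\end{gather*}
Since $B$ is nonincreasing, a segmentation achieves seller surplus $\sigma$ and buyer surplus $\beta$ exactly when
\begin{equation}
\label{eq:outcome}
\sigma=\sum_i\Sel(f_i)\qquad\text{and}\qquad\sum_i\BS_{\min}(f_i)\le\beta\le\sum_i\BS_{\max}(f_i).
\end{equation}

\paragraph{Polyhedral cones.}
Let $K\subseteq\R_+^N$ be defined by nonnegativity and finitely many homogeneous linear equations and weak inequalities. A nonzero $u\in K$ is \emph{extreme} if, whenever $u'$ and $u-u'$ both lie in $K$, the vector $u'$ is a multiple of $u$. Equivalently, the constraints tight at $u$, read as equations, have a one-dimensional solution space \citep[Chapter~8]{Sch}.

\begin{fact}[Carath\'eodory]
\label{fact:cara}
Every vector in $K$ is a sum of at most $N$ extreme vectors. For rational data, such a sum can be found in polynomial time.
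\end{fact}

This is the usual statement for polytopes, applied to $\{u\in K:\sum_i u_i=1\}$. For the algorithm see \citet[Theorem~6.5.11]{GLS}.

\section{Extremal Markets by Counting Ties}
\label{sec:extremal}

In this section we split an arbitrary market into extremal ones. We define these by their optimal prices, because their masses will never be needed.

\begin{definition}[Extremal Markets]
A market $h$ with $q(h)=(q_1,\dots,q_k)$ is \emph{extremal} if $q_1=\min S$ and $Q_j=S\cap[q_j,q_{j+1}]$ for every $j\le k$.
\end{definition}

After normalization, such a market is the piecewise equal-surplus market $F_{q,S}$ of DLTZ.

\begin{theorem}
\label{thm:extremal}
Every market $f$ is a sum of at most $n$ extremal markets $h$, each satisfying $Q_j(f)\subseteq Q_j(h)$ for all $j$. Such a sum can be found in polynomial time.
\end{theorem}

The proof, in Appendix~\ref{apx:extremal}, is the count described in the introduction.

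\section{The Flow Polytope}
\label{sec:network}

We now state the formulation of DLTZ (their Section~5.1), labeling nodes by values instead of indices.

\paragraph{The network.}
A \emph{node} in layer $j\in[m]$ is a triple $a=(j,\ell,r)$ with $\ell\in\V$, $r\in\V\cup\{\infty\}$ and $c_j<\ell\le r$. It is \emph{terminal} if $r=\infty$. Its \emph{discount factor} is $d_a=(\ell-c_j)/(r-c_j)$, which is zero exactly at terminal nodes. An arc leads from $(j,\ell,r)$ to each node $(j+1,r,r')$.

There are nonnegative variables $x_a$ for each node, $y_{ab}$ for each arc, and $z_a(v)$ for each node and each $v\in\V\cap[\ell,r)$. We extend $z_a$ by zero to all of $\V$. A \emph{flow} is a vector $\xi=(x,y,z)$ such that, at every node $a=(j,\ell,r)$,
\begin{align}
x_a&=\sum_b y_{ab} &&\text{if $a$ is not terminal},\tag{O}\label{eq:O}\\
x_a&=\sum_b d_b\,y_{ba} &&\text{if $j\ge2$},\tag{I}\label{eq:I}\\
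d_ax_a+\sum_{u\ge v}z_a(u)&\le\frac{\ell-c_j}{v-c_j}\,x_a &&\text{for $v\in\V\cap[\ell,r)$, with equality at $v=\ell$},\tag{D}\label{eq:D}\\
z_a(v)&=0 &&\text{if $a$ is terminal and $v>c_{j+1}$}.\tag{T}\label{eq:T}
\end{align}
Here \eqref{eq:O} and \eqref{eq:I} are outgoing and incoming \emph{flow conservation}, and \eqref{eq:D} is \emph{proper domination}. The equality in \eqref{eq:D} says that $z_a$ has mass $(1-d_a)x_a$; this also holds when $\ell=r$. Flows form a cone. A flow is \emph{feasible} if it also satisfies \emph{exact composition}, $\sum_a z_a=f^*$.

\begin{definition}[Surplus of a Flow]
\label{def:surplus}
With sums over nodes $a=(j,\ell,r)$, let
\begin{align*}
\Sel(\xi)&=\sum_a g_j(\ell-c_j)x_a,\\
\SW_{\max}(\xi)&=\sum_a\sum_{t\le j}\sum_v g_t(v-c_t)z_a(v),\\
\SW_{\min}(\xi)&=\sum_a\sum_{t<j}\sum_v g_t(v-c_t)z_a(v)+\sum_{a\text{ terminal}}g_j(\ell-c_j)x_a.
\end{align*}
Put $\BS_{\max}(\xi)=\SW_{\max}(\xi)-\Sel(\xi)$ and $\BS_{\min}(\xi)=\SW_{\min}(\xi)-\Sel(\xi)$.
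\end{definition}

\begin{remark}[Two Boundary Corrections]
\label{rem:boundary}
The printed formulation of DLTZ contains neither \eqref{eq:T} nor the last sum in $\SW_{\min}$.

Constraint \eqref{eq:T} lets a path stop only if the remaining types cannot sell at a profit, as DLTZ assume when they analyze extremal markets. To see that it is needed, let the values $1,2$ be equally likely, and likewise the costs $0,1$. For $a=(1,1,\infty)$, set $x_a=1$, $z_a=f^*$, and all other variables to zero. This satisfies every other constraint and has $\Sel=1/2$. But the seller earns $3/4$ under any segmentation by always charging $2$.

The last sum in $\SW_{\min}$ is the profit of the last active type, which is earned however ties are broken. Take a single value $1$ and a single cost $0$. Without that sum, the unique feasible flow has $\BS_{\min}=-1$, although buyer surplus is never negative.
\end{remark}

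\section{Equivalence of Segmentations and Flows}
\label{sec:flow}

We can now state the main result, which is Theorem~4 and Corollary~2 of DLTZ with the corrections above.

\begin{theorem}
\label{thm:main}
For every aggregate market $f^*$ and every pair $(\sigma,\beta)$, the following are equivalent.
\begin{itemize}
\item[(a)] Some segmentation of $f^*$ achieves seller surplus $\sigma$ and buyer surplus $\beta$.
\item[(b)] Some feasible flow $\xi$ has $\Sel(\xi)=\sigma$ and $\BS_{\min}(\xi)\le\beta\le\BS_{\max}(\xi)$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:alg}
The achievable region is a projection of a polytope with $O(mn^3)$ variables and constraints. For any rational $\lambda,\mu$, a segmentation and optimal prices maximizing $\lambda\sigma+\mu\beta$ can be computed in polynomial time.
\end{corollary}

Both follow from Theorem~\ref{thm:extremal} and the three statements below. The proofs are in Appendix~\ref{apx:flow}.

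\subsection{Flows from Markets}

A \emph{path} is a sequence of nodes $a_j=(j,q_j,q_{j+1})$, $j=1,\dots,k$, with $q_{k+1}=\infty$. We identify it with $q=(q_1,\dots,q_k)$. For a market $f$ with no mass below $q_1$, define the vector $\Phi_q(f)$ by
\[
x_{a_j}=F(q_j),\qquad z_{a_j}=f|_{[q_j,q_{j+1})}\quad(j\le k),\qquad y_{a_ja_{j+1}}=F(q_j)\quad(j<k),
\]
with all other coordinates zero. It is linear in $f$, and $\sum_a z_a=f$. Say that $f$ \emph{fits} $q$ if
\[
S\subseteq[q_1,c_{k+1}],\qquad q_j\in Q_j\quad(j\le k),\qquad q_{j+1}\in Q_j\quad(j<k).
\]

\begin{lemma}[Flows on One Path]
\label{lem:path}
The vector $\Phi_q(f)$ is a flow if and only if $f$ fits $q$. In that case $q=q(f)$.
\end{lemma}

An extremal market $h$ fits $q(h)$ by definition. Hence $\Phi(h):=\Phi_{q(h)}(h)$ is a flow.

\begin{lemma}[Surplus]
\label{lem:surplus}
For an extremal market $h$, each of $\Sel$, $\BS_{\min}$ and $\BS_{\max}$ takes the same value on $h$ and on $\Phi(h)$.
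\end{lemma}

\subsection{Markets from Flows}

A small multiple of a flow on one path can be removed from any nonzero flow. An extreme flow therefore lies on one path, where Lemma~\ref{lem:path} applies. This gives the converse.

\begin{proposition}
\label{prop:flows}
Every flow is a finite sum $\sum_i\Phi(h_i)$ with each $h_i$ extremal. Such a sum can be found in polynomial time.
\end{proposition}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:sc}]
The left side exceeds the right side by $(c_{j'}-c_j)(F(p)-F(p'))\ge0$. Now let $j'$, and hence $j$, be active. Suppose $p\in Q_{j'}$, $p'\in Q_j$ and $p<p'$. Then $p\in S$, so the excess is positive. But the left side is at most zero and the right side is at least zero, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:extremal}}
\label{apx:extremal}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
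Let $K\subseteq\R_+^{\V}$ be the cone defined by the linear inequalities
\[
\pi_j(p)\ge\pi_j(p')\qquad\text{for all }j\in[m],\ p\in Q_j(f),\ p'\in\V\cup\{\infty\}.
\]
It contains $f$, and every market $h\in K$ has $Q_j(f)\subseteq Q_j(h)$. By Fact~\ref{fact:cara}, it suffices to show that every extreme vector $h$ of $K$ is an extremal market.

Let $S$, $Q_j$ and $q_1,\dots,q_k$ refer to $h$. The nonnegativity constraints tight at $h$ cut out the space $\R^S$. Every other tight constraint equates the profits of some type $j$ at two prices in $Q_j$. On $\R^S$, these equations are vacuous if $j$ is inactive, and have rank at most $|Q_j|-1$ if $j$ is active. Their total rank is $|S|-1$, because $h$ is extreme. Lemma~\ref{lem:sc} gives $q_j\in Q_j\subseteq S\cap[q_j,q_{j+1}]$ for $j\le k$. Therefore
\begin{equation}
\label{eq:count}
|S|-1\ \le\ \sum_{j\le k}\bigl(|Q_j|-1\bigr)\ \le\ \sum_{j\le k}\bigl|S\cap(q_j,q_{j+1}]\bigr|\ =\ \bigl|S\cap(q_1,\infty)\bigr|\ \le\ |S|-1.
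\end{equation}
Equality holds throughout. Thus $Q_j=S\cap[q_j,q_{j+1}]$ for all $j\le k$, and $q_1=\min S$.
\end{proof}

\section{Proofs for Section~\ref{sec:flow}}
\label{apx:flow}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
The vector $\Phi_q(f)$ always satisfies \eqref{eq:O}, as well as all constraints at nodes off the path. On the path, \eqref{eq:I} reads $F(q_{j+1})=d_{a_j}F(q_j)$, that is,
\begin{equation}
\label{eq:tie}
\pi_j(q_{j+1})=\pi_j(q_j)\qquad(j<k).
\end{equation}
Both sides of the claimed equivalence imply \eqref{eq:tie}, so assume it. Then $F(q_1)>0$ gives $F(q_k)>0$, so \eqref{eq:T} says that $\max S\le c_{k+1}$. The left side of \eqref{eq:D} is now $F(v)$, so \eqref{eq:D} reads
\begin{equation}
\label{eq:local}
\pi_j(v)\le\pi_j(q_j)\qquad(j\le k,\ v\in\V\cap[q_j,q_{j+1})).
\end{equation}
Hence $\Phi_q(f)$ is a flow if $f$ fits $q$.

For the converse, it suffices to deduce $q_j\in Q_j$ from \eqref{eq:tie} and \eqref{eq:local}. They say that each finite endpoint of $[q_t,q_{t+1}]$ is best for type $t$ among the values in that interval. By single crossing, the left endpoint is best there for type $j$ when $t\ge j$, and the right endpoint is best when $t<j$. A price below $q_1$ can be raised to $q_1$ without losing a sale. So type $j$ can move from any price in $\V$ to $q_j$, one interval at a time, without losing profit. Since $\pi_j(q_j)>0$, we get $q_j\in Q_j$.

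Finally, let $f$ fit $q$. Then $c_k<q_k\le\max S\le c_{k+1}$, so the active types are $1,\dots,k$. We have $q_1=\min Q_1$ because $Q_1\subseteq S$. For $j<k$ the price $q_{j+1}$ lies in $Q_j\cap Q_{j+1}$, so it equals $\min Q_{j+1}$ by Lemma~\ref{lem:sc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
Compare the coefficients of $g_t$, using $\sum_{v\ge p}(v-c_t)h(v)=\pi_t(p)+B(p)$. They all vanish for $t>k$. For $t\le k$, the coefficient in $\Sel(\Phi(h))$ is $\pi_t(q_t)$. In $\SW_{\max}$ it is $\pi_t(q_t)+B(q_t)$, and $q_t=\min Q_t$. In $\SW_{\min}$, for $t<k$, it is $\pi_t(q_{t+1})+B(q_{t+1})$, and $q_{t+1}=\max Q_t$. For $t=k$ it is $\pi_k(q_k)$, and $B(\max Q_k)=B(\max S)=0$. Subtracting the profit gives the claim in each case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flows}]
By Fact~\ref{fact:cara}, it suffices to treat an extreme flow $\xi=(x,y,z)$. If $x_a=0$, the constraints force $z_a=0$ and $y=0$ on all arcs at $a$. So some node has $x_a>0$. From it, follow arcs with $y>0$ backward to layer $1$ using \eqref{eq:I}, and forward to a terminal node using \eqref{eq:O}. This gives a path $q$, with nodes $a_1,\dots,a_k$, along which $x$ and $y$ are positive. Put $w_1=1$, $w_{j+1}=d_{a_j}w_j$, and
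\begin{equation}
\label{eq:readoff}
f=\sum_{j\le k}\frac{w_j}{x_{a_j}}\,z_{a_j}.
\end{equation}
The $j$-th term is supported in $[q_j,q_{j+1})$ and has mass $w_j-w_{j+1}$. As $w_{k+1}=0$, we get $F(q_j)=w_j$.

Consequently $\Phi_q(f)$ satisfies \eqref{eq:O} and \eqref{eq:I}. At each node, its $x$- and $z$-coordinates are a nonnegative multiple of $(x_a,z_a)$, so it also satisfies \eqref{eq:D} and \eqref{eq:T}. For small $\varepsilon>0$, the vector $\xi-\varepsilon\Phi_q(f)$ is nonnegative, and it is a flow for the same two reasons. Since $\xi$ is extreme, we may rescale $f$ so that $\xi=\Phi_q(f)$.

By Lemma~\ref{lem:path}, $f$ fits $q$. Write $f=\sum_i h_i$ as in Theorem~\ref{thm:extremal}. Each $h_i$ is supported within the support of $f$ and keeps its optimal prices, so it also fits $q$. Hence $q=q(h_i)$, and $\xi=\sum_i\Phi(h_i)$ by linearity.

To compute the sum, apply Fact~\ref{fact:cara} to the given flow, and Theorem~\ref{thm:extremal} to the market $\sum_a z_a$ of each extreme summand.
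\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a segmentation, split each segment by Theorem~\ref{thm:extremal} and keep its prices. They remain optimal, and by linearity the outcome does not change. So (a) holds if and only if \eqref{eq:outcome} holds for some segmentation $f^*=\sum_i h_i$ into extremal markets. By Lemma~\ref{lem:path} and Proposition~\ref{prop:flows}, the feasible flows are exactly the sums $\xi=\sum_i\Phi(h_i)$ over such segmentations. By Lemma~\ref{lem:surplus} and linearity, \eqref{eq:outcome} is the condition on $\xi$ in (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
There are $O(mn^2)$ nodes, each contributing $O(n)$ variables and constraints. The triples $(\xi,\sigma,\beta)$ as in (b) thus form a nonempty polyhedron of the stated size. It is bounded, because no coordinate of $\sum_i\Phi(h_i)$ exceeds the mass of $f^*$. By Theorem~\ref{thm:main}, it projects onto the achievable region.

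Maximize $\lambda\sigma+\mu\beta$ over this polytope by linear programming, and decompose an optimal flow by Proposition~\ref{prop:flows}. In each resulting segment, charge the lowest optimal prices if $\mu\ge0$ and the highest otherwise. By Lemma~\ref{lem:surplus}, this attains the optimal value.
\end{proof}

\end{document}
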